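\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Sym}{\mathbf{S}}
\newcommand{\Tran}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{The Order of Magnitude of Transformation Semigroup Diameters and
Preset Distinguishing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Semigroup Diameters and Preset Distinguishing Sequences}
\institute{}
\maketitle

\begin{abstract}
Let $\ell(\Tran_n)$ be the largest diameter of a transformation semigroup on
$n$ points, and let $g$ be Landau's function. Panteleev determined
$\ell(\Tran_n)$ up to a factor $\exp(o(\sqrt{n\ln n}))$. We determine it up to a
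constant factor:
$\ell(\Tran_n)\asymp 2^n g(\lfloor n/2\rfloor)\,n^{-7/16}(\ln n)^{1/16}$.
We obtain the same precision for the worst-case length of a shortest preset
distinguishing sequence for $k$ states of an $n$-state Mealy automaton, when
$an\le k<n$ and $a>0$ is fixed. We also prove that the largest diameter of a
permutation group of degree $n$ is asymptotic to $g(n)$.
\end{abstract}

\section{Introduction}

A Mealy automaton reads a word letter by letter, and at each letter it changes
state and emits an output symbol. Suppose that its transition and output tables
are known, while its initial state is only known to lie in a set $S$. A
\emph{preset distinguishing sequence} (PDS) for $S$ is an input word on which the
states of $S$ produce pairwise different outputs. Such a word reveals the initial
state, which makes it useful in testing. Let $\ell(n,k)$ be the greatest length
of a shortest PDS, over all $n$-state automata and all $k$-element sets that have
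one.

Moore showed that $\ell(n,2)=n-1$, and Rystsov that $\log_3\ell(n,n)\sim n/6$.
Sokolovskii related the remaining cases to a question about semigroups;
see~\cite{Pan} for these results. Let $\Tran_n$ be the monoid of all maps of an
$n$-element set $\Omega_n$ to itself, composed from left to right, and let
$\Sym_n$ be its group of permutations. If $f$ is a product of members of
$\cB\subseteq\Tran_n$, let $\ell_\cB(f)$ be the least number of factors needed.
(We allow the empty product, which changes the maxima below by at most one.) Let
$\ell(\Tran_n)$ be the maximum of $\ell_\cB(f)$ over all $\cB$ and $f$, and let
$\ell(\Sym_n)$ be the maximum subject to $\cB\subseteq\Sym_n$.

\emph{Landau's function} $g(n)$ is the largest order of an element of $\Sym_n$.
It satisfies $\ln g(n)\sim\sqrt{n\ln n}$. The work of Babai and Seress~\cite{BS}
and Babai~\cite{Bab} gives $\ln\ell(\Sym_n)\sim\ln g(n)$. From this
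Panteleev~\cite{Pan} deduced that
\begin{equation}\label{eq:old}
\ell(\Tran_n)=2^n\exp\Bigl((1+o(1))\sqrt{\tfrac n2\ln n}\Bigr).
\end{equation}
Ryzhikov~\cite{Ryz} showed that a bounded number of generators suffices for the
lower bound in~\eqref{eq:old}. A recent theorem of Eberhard, Maini, Sabatini and
Tracey~\cite{EMST}, inserted into Panteleev's argument, determines
$\ell(\Tran_n)$ in terms of $g$ up to a factor $\exp(O(\ln^4n\ln\ln n))$. This is
the best estimate we know how to read off from earlier work. Our main result
replaces that factor by a constant. Put
\[
M(n,k)=\max_{j\le k}\binom nj g(j),
\]
and write $x\asymp y$ if $x=O(y)$ and $y=O(x)$.

\begin{theorem}\label{th:tran}
We have
\[
\ell(\Tran_n)\asymp M(n,n)\asymp
2^n\,g(\lfloor n/2\rfloor)\,n^{-7/16}(\ln n)^{1/16}.
\]
\end{theorem}

The second theorem of~\cite{Pan} gives the asymptotics of $\log_2\ell(n,k)$ when
$k/n$ tends to a limit in $(0,1)$. It leaves a factor $2^{o(n)}$ undetermined,
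which we also replace by a constant.

\begin{theorem}\label{th:pds}
Fix $a>0$. Uniformly for $an\le k<n$, we have $\ell(n,k)\asymp M(n,k)$.
\end{theorem}

On the way we obtain an asymptotic formula for groups.

\begin{theorem}\label{th:sym}
We have $\ell(\Sym_n)\sim g(n)$ as $n\to\infty$.
\end{theorem}

A semigroup induces a permutation group $G_F$ on each set $F\subseteq\Omega_n$,
and the method of~\cite{Pan} bounds its diameter by about twice the sum of the
diameters of these groups. Even with Theorem~\ref{th:sym}, termwise estimation
loses a factor $\sqrt n$, because about $\sqrt n$ sizes $|F|$ contribute
comparably. We show that the sets with nearly extremal groups behave like an
antichain: a random chain of subsets contains boundedly many of them on average.
Indeed, such a set is almost partitioned into cycles of distinct prime lengths.
A cycle that loses a point must be repaired with a spare point, and an entropy
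argument shows that different cycles cannot share the few spare points
efficiently.

\section{Proofs of the Main Results}

Throughout, $n$ is sufficiently large, $p$ is a prime, and $q\,\|\,m$ means that
$q$ is a prime power in the factorization of $m$. With
$\Sigma(m)=\sum_{q\|m}q$, we have $g(k)=\max\{m:\Sigma(m)\le k\}$. The first
lemma is an instance of the superchampion method of Nicolas (see~\cite{DNZ}).

\begin{lemma}\label{lm:landau}
There is a real number $P$ with $n/2=\sum_{p\le P}p+O(P^{3/2})$ for which the
following holds. Put
\[
r=P/\ln P,\qquad \Lambda=\max_m\bigl(\ln m-\Sigma(m)/r\bigr),\qquad
\hat g(k)=\e^{\Lambda+k/r}.
\]
Then $g(k)\le\hat g(k)$ for all $k$, and $g(k)\asymp\hat g(k)$ for
$|k-n/2|\le3P$.
\end{lemma}
\begin{proof}
The upper bound is immediate. Successive increments of the exponent of $p$ in $m$
add $p,p^2-p,p^3-p^2,\dots$ to $\Sigma(m)$. A maximizer $m_0$ takes the increments
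smaller than $r\ln p$, with ties decided freely. The first increment is thus taken
for $p<P$, and the second for $p<P_2$, where $P_2^2-P_2=r\ln P_2$ and so
$P_2^2\sim P/2$. Every increment taken is at most $P$. Increasing $P$ and adding
increments one at a time, we can arrange that $|\Sigma(m_0)-n/2|\le P$. Also
$\Sigma(m_0)=\sum_{p\le P}p+O(P^{3/2})$.

For $1\le j\le10\ln P$, obtain $m_j$ from $m_0$ by multiplying by the $j$ primes
just above $P$ and dividing by the $2j$ primes just below $P_2$. Obtain $m_{-j}$
by dividing by the $j$ primes just below $P$ and multiplying by the $2j$ primes
just above $P_2$. By the prime number theorem with its classical error term, these
primes are within relative distance $\ln^{-3}P$ of their thresholds. Each of them
changes $\ln m-\Sigma(m)/r$ by $O(\ln^{-2}P)$, so
$\ln m_j-\Sigma(m_j)/r=\Lambda-o(1)$. As $m_{j+1}/m_j=2+o(1)$, we get
$\Sigma(m_{j+1})-\Sigma(m_j)\sim r\ln2$. Now take the last $j$ with
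$\Sigma(m_j)\le k$.\qed
\end{proof}

Fix these parameters. Call a size $k$, or a set of that size, \emph{central} if
$|k-n/2|\le3P$. The prime number theorem gives
\begin{equation}\label{eq:par}
n=r^2(\ln P+O(1))\sim rP,\qquad P\sim\sqrt{\tfrac n2\ln n}.
\end{equation}
In particular, $\ln\hat g(k)\sim P$ for central $k$.

\begin{lemma}\label{lm:peak}
For every $k\le n$ there is $k'$ with $\min(k,n/2)\le k'\le\min(k,n/2+P)$ such that
\[
\binom nj g(j)=O\Bigl(\binom n{k'}g(k')\,\e^{-(j-k')^2/n}\Bigr)
\qquad\text{for all }j\le k.
\]
Moreover, $M(n,n)\asymp2^ng(\lfloor n/2\rfloor)n^{-7/16}(\ln n)^{1/16}$.
\end{lemma}
\begin{proof}
The second differences of $\ln\binom nj$ are at most $-4/(n+2)$. For $k\le n/2$,
take $k'=k$ and use the monotonicity of $g$. For $k>n/2$, let $k'$ maximize
$\binom nj\hat g(j)$ over $j\le k$. The unrestricted maximum is at
$n/2+n/(4r)+O(1)$, and $n/(4r)\sim P/4$, so Lemma~\ref{lm:landau} gives the first
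claim. For central $j=n/2+h$ we have
\[
\binom nj g(j)\asymp 2^nn^{-1/2}g(\lfloor n/2\rfloor)\exp(h/r-2h^2/n).
\]
By~\eqref{eq:par}, the largest value of the exponent is
$n/(8r^2)=\frac1{16}\ln(n\ln n)+O(1)$.\qed
\end{proof}

We turn to groups. Let $d(G)$ and $\diam(G)$ be the largest diameters of a
directed and of an undirected connected Cayley graph of $G$. Let $\eps(G)$ be the
largest exponent of $N/N'$ for $N\trianglelefteq G$, where $N'$ is the commutator
subgroup. It is at most the largest order of an element of $G$. We use three
known bounds.
\begin{itemize}
\item $\diam(G)=O\bigl(\eps(G)(\log|G|)^{31+5\theta}\Delta\bigr)$
\cite[Theorem~1.1]{EMST}. Here $\Delta$ and $\theta$ are the maxima of $\diam(T)$
and of $\log\diam(T)/\log\mu(T)$ over the nonabelian composition factors $T$ of
$G$, both taken to be at least $1$, and $\mu(T)$ is the least degree of a faithful
action of $T$.
\item A transitive group of degree $\mu$ has undirected diameter at most
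$\exp(O(\ln^4\mu\ln\ln\mu))$~\cite{HS}.
\item $d(G)=O(\diam(G)\log^2|G|)$~\cite{Bab}.
\end{itemize}
The composition factors of a subgroup of $\Sym_n$ have $\mu(T)\le n$. Hence
\begin{equation}\label{eq:emst}
d(G)\le\eps(G)\exp(\ln^5n)\qquad\text{for all }G\le\Sym_n.
\end{equation}

Put $\gamma=n^{-0.01}$, and let $\cP$ be the set of primes in
$[\gamma P,(1-\gamma)P]$. Let $G$ be a permutation group on $F\subseteq\Omega_n$.
Let $K$ be generated by all elements of $G$ that are single $p$-cycles with
$p\in\cP$. The nontrivial orbits of $K$ are the \emph{components}. They are
permuted by $G$, and $K$ is the direct product of the groups $K_C$ that it induces
on the components $C$. We need the following terms.
\begin{itemize}
\item A component $C$ is \emph{plain} if $K_C$ has prime order. Otherwise $C$ and
its points are \emph{tangled}. The number of tangled points is $t$.
\item If there is exactly one plain component of size $p$, it is the \emph{block}
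$B_p$. Otherwise $B_p=\emptyset$. The number of $p\in\cP$ with $B_p=\emptyset$
is $u$.
\item A cycle of an element $\tau\in G$ is \emph{rigid} if its length $q$ is a
power of an odd prime, $1<q\le P^{3/2}$, and no other cycle of $\tau$ has length
divisible by $q$. Points lying in no rigid cycle of any element are \emph{free}.
They form a set $\Fr$ of size $\varphi$.
\end{itemize}

Each $K_C$ is primitive, because a cycle of prime length cannot move a part of a
nontrivial invariant partition. Jones~\cite[Theorem~1.2]{Jon}, extending a theorem
of Jordan, lists the primitive groups containing a cycle. For tangled $C$ and
large $n$ the list leaves two cases:
\begin{itemize}
\item[(A)] $K_C$ is affine, and $|C|=p+1$ is a power of $2$ with $p\in\cP$;
\item[(B)] the socle $T_C$ of $K_C$ is an alternating or a projective special
linear group in its natural action. It is simple, of index at most $2\log_2n$ in
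its normalizer in the symmetric group on $C$.
\end{itemize}
If $|C|\ge P$, then $K_C=\Alt(C)$, since the generating cycles fix at least three
points of $C$.

\begin{lemma}\label{lm:rigid}
Let a rigid cycle $O$ of $\tau$, of length $q$, meet a component $C$. Let $s$ be
the least positive integer such that $\tau^s$ preserves $C$. Then $O\cap C$ is a
cycle of $\tau^s$ of length $q'=q/s>1$, and no other cycle of $\tau^s$ in $C$ has
length divisible by $q'$. If $C$ is plain, then $C=O$.
\end{lemma}
\begin{proof}
The cycles of $\tau^s$ in $C$ correspond bijectively to the cycles of $\tau$
meeting $C$, which are $s$ times longer. This gives the first claim. If $C$ is
plain of size $p$, then $\tau^s$ acts on it as an affine map of $\mathbb Z/p$. An
affine map other than a translation has an even number of cycles of each odd
length greater than $1$. So $q'=p$, and $q=p$ because $p^2>P^{3/2}$.\qed
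\end{proof}

\begin{lemma}\label{lm:struct}
If $1\le w\le\ln^6n$ and $\eps(G)\ge\e^{-w}\hat g(|F|)$, then $\varphi\le11wr$,
$t\le3wP$ and $u=O(w/\gamma)$.
\end{lemma}
\begin{proof}
Choose $N\trianglelefteq G$ and $\sigma\in N$ of order $m=\eps(G)$ modulo $N'$.
Then $\Sigma(m)\le|F|$ and $\ln m-|F|/r\ge\Lambda-w$. Hence $|F|-\Sigma(m)\le wr$,
and no change of $m$ increases $\ln m-\Sigma(m)/r$ by more than $w$. Halving $m$
shows that an even $q\,\|\,m$ is at most $4wr$. Dividing by $q$ shows that every
$q\,\|\,m$ is at most $P^{3/2}$. Since $\ln p-p/r\ge\gamma$ on $\cP$, at most
$w/\gamma$ primes of $\cP$ fail to divide $m$.

Call a cycle of $\sigma$ \emph{pure} if it is rigid and its length $q$ satisfies
$q\,\|\,m$. Let $W$ be the union of the other cycles. Assign each $q\,\|\,m$ to a
cycle of length divisible by $q$, choosing a length other than $q$ if possible.
The \emph{excess} of a cycle is its length minus the sum assigned to it. The total
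excess is at most $wr$. A cycle has excess at least one sixth of its length,
unless its length is itself an assigned $q$. In that case it is pure, or $q$ is
even, or there is a second cycle of length $q$ with nothing assigned. Thus
$\varphi\le|W|\le6wr+4wr+wr$.

Let a pure cycle $O$, whose length $q$ is a power of the prime $l$, meet a tangled
component $C$. Take $s$ and $q'$ from Lemma~\ref{lm:rigid}, and let
$\tau\in\langle\sigma\rangle$ have order $l$. Then $\tau\notin N'$, the support of
$\tau$ is $O$, and $\tau$ is a power of $\sigma^s$.

In case (A), $\tau$ acts affinely on $C$ and fixes an odd number of its points,
hence exactly one. So $|O|=|C|-1$. Such components therefore have distinct sizes,
which sum to at most $2P$.

In case (B), let $i$ be the index of $T_C$ in its normalizer, and suppose
$q'\nmid i$. Then $\sigma^{si}|_C\in T_C$ has order divisible by $l$, so
$\tau|_C\in T_C$. The same holds on every component meeting $O$. Thus $\tau$ lies
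in the product of the $G$-conjugates of $T_C$. This product is a perfect minimal
normal subgroup that meets $N$ nontrivially, so it lies in $N'$, a contradiction.
Hence the numbers $q'$ for the pure cycles meeting $C$ are pairwise coprime
divisors of $i$, all greater than $1$. Their sum is at most $i\le|C|/2$.
Altogether, $t\le2|W|+2P\le3wP$.

Finally, let $p\in\cP$ divide $m$ and have no block. If $p$ is not assigned to a
cycle in $W$, then a power of $\sigma$ is a $p$-cycle supported on a pure cycle.
Either this cycle is tangled, or there is a second plain component of size $p$,
which lies in $W$ by Lemma~\ref{lm:rigid}. So these primes sum to at most
$2|W|+t$, and there are $O(w/\gamma)$ of them.\qed
\end{proof}

For nearly extremal groups we can now remove the extra factor in~\eqref{eq:emst}.

\begin{lemma}\label{lm:group}
If $F$ is central and $d(G)\ge\hat g(|F|)/n$, then $d(G)\le(1+o(1))\eps(G)$.
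\end{lemma}
\begin{proof}
Call a quantity \emph{small} if it is at most $\e^{o(P)}$, uniformly in $G$.
By~\eqref{eq:emst}, Lemma~\ref{lm:struct} applies with $w=\ln^6n$. The cycles on
the blocks generate a cyclic normal subgroup $A$ of order $\nu=\e^{(1+o(1))P}$,
and the set $Y$ of points outside the blocks has size $o(n)$.

By~\eqref{eq:emst}, all groups acting faithfully on $Y$ have small diameter. So
does $G/A$. Indeed, it is isomorphic to the stabilizer of one point from each
block, whose elements have order at most $g(|Y|)\operatorname{lcm}\{p-1:p\le P\}$.
To see that this least common multiple is small, fix $J$. Prime powers up to $P/J$
and proper prime powers contribute $O(P/J)+o(P)$ to its logarithm. Every other
prime factor $l$ has $jl+1$ prime for some $j\le J$, and Brun's sieve~\cite{HR}
allows only $O_J(P/\ln^2P)$ such $l\le P$.

We first show that $G$ acts on almost all of $A$ by signs. By~\cite{Bab}, some
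generating set has undirected diameter at least $\nu\e^{-o(P)}$. With respect to
it, every coset of $A$ has an element of small length. By Schreier's lemma, $A$ is
generated by at most $\log_2\nu$ elements of small length. Let $\tau\in G$ act on
$A$ by $y\mapsto y^{\beta(\tau)}$. Let $h$ be the least maximum norm of a nonzero
vector in the lattice $\{(i,j):i\equiv j\beta(\tau)\pmod\nu\}$. By Minkowski's
second theorem, $h\le\sqrt\nu$ and every residue has the form $i-j\beta(\tau)$ with
$|i|,|j|\le\nu/h$. Writing the powers of each generator $y$ of $A$ as
$y^i\tau^{-1}y^{-j}\tau$, with $\tau$ short in its coset, we bound the diameter by
$\e^{o(P)}\nu/h$. Therefore $h\le h_0$ for a small $h_0$ independent of $\tau$.

Put $\chi(\tau)=i/j$ for any nonzero lattice vector of norm at most $h_0^2$. Both
of its coordinates are nonzero, and the ratio is well defined since $2h_0^4<\nu$.
Multiplying shortest vectors coordinatewise shows that $\chi$ is a homomorphism to
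$\mathbb Q^*$, so its values are $\pm1$. For each $\tau$, the primes $p\mid\nu$
with $\beta(\tau)\not\equiv\chi(\tau)\pmod p$ divide the coordinates of a shortest
vector, so their product is at most $h_0$. A prime that is exceptional for one
$\tau$ is exceptional for at least half of $G$. Thus all exceptional primes have
product at most $h_0^2$. Move their blocks to $Y$ and shrink $A$ accordingly. The
estimates for $\nu$ and $|Y|$ still hold. Now $N=\ker\chi$ equals $A\times H$, with
$H$ supported on $Y$. Let $m$ be the exponent of $N/N'$, so that
$\nu\le m\le\eps(G)$.

Take any generating set $X$ of $G$, and from now on use only positive words.
Elements outside $N$ are reflections on the blocks, so they have small order. The
group $N$ is generated by the elements $x$, $\tau_0^{-1}x\tau_0$ and $\tau\tau'$,
where $x\in X\cap N$ and $\tau_0,\tau,\tau'\in X\setminus N$. For each such
generator $y$ and $0\le i<m$, the coset $y^iN'$ has an element of length at most
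$\min(2i,m)+\e^{o(P)}$. This is clear except when $y=\tau\tau'$ and $i>m/2$. In that
case use $y^{i-m}$ and the identity $y^{-c}=(\tau'\tau)^c$, where $c$ is the small
order of $y$ on $Y$.

Choose $s\le\log_2|N|$ of these elements $y_1,\dots,y_s$ that generate $N$, with
$y_1$ of largest order modulo $N'$. Let $n_i$ be the order of $y_i$ modulo
$\langle N',y_1,\dots,y_{i-1}\rangle$. We claim that $n_i\le\nu^{2/3}$ for $i\ge2$.
This is clear if $n_1\le\nu^{2/3}$. Otherwise let $b$ be the exponent of $H/H'$,
which is small. Modulo $N'$, all $b$th powers lie in $A$, and $y_1^b$ generates a
subgroup of index at most $b\nu^{1/3}$ in $A$. So $n_i\le b^2\nu^{1/3}$, as required.
Every coset of $N'$ in $N$ contains a product $\prod y_i^{j_i}$ with
$0\le j_i<n_i$, and hence an element of length at most $m+o(\nu)$.

Commutators in $N$ depend only on components in $H$, and $d(H)$ and $d(H')$ are
small. So every element of $N'=H'$ is a word in the $y_i^{\pm1}$ of length at most
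some small $l_0$. Let $c_i$ be the order of $y_i$ on $Y$. Then $z_i=y_i^{c_i}$ is
central in $N$. Replace each $y_i^{-1}$ by $y_i^{c_i-1}$, and pad with factors
$z_i$. This gives positive words of small length for all elements of the single
coset $(z_1\cdots z_s)^{l_0}N'$. Together with the preceding paragraph, this proves
$d(G)\le m+o(\nu)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:sym}]
For $G\le\Sym_k$, apply Lemmas~\ref{lm:landau} and~\ref{lm:group} with $n=2k$.
Either $d(G)=o(g(k))$, or $d(G)\le(1+o(1))\eps(G)\le(1+o(1))g(k)$. A cyclic group
gives $\ell(\Sym_k)\ge g(k)-1$.\qed
\end{proof}

Next we compare groups on different sets. Fix a permutation group $G_F$ on every
$F\subseteq\Omega_n$. Assume that the system is \emph{hereditary}: if $\tau\in G_F$
preserves $E\subseteq F$, then $\tau|_E\in G_E$. Write $B_p(F)$, $t(F)$ and so on
for the objects attached to $G_F$, and put $\Phi(F)=t(F)-\varphi(F)$.

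A \emph{step} passes from $F$ to $E=F\setminus\{x\}$, where $x\in F$. It has
\emph{colour} $p$ if $x\in B_p(F)$, and is \emph{colourless} if $x$ is in no block.
A step of colour $p$ is \emph{repaired} if $B_p(E)\ne\emptyset$, and
\emph{unrepaired} otherwise.

\begin{lemma}\label{lm:step}
A step of colour $p$ from $F$ to $E$ satisfies $t(E)\ge t(F)$ and
\[
B_p(E)\cup\Fr(E)\subseteq B_p(F)\cup\Fr(F).
\]
The primes $q\ne p$ with $B_q(E)\ne B_q(F)$ sum to at most
$\Phi(E)-\Phi(F)+p-|B_p(E)|$.
\end{lemma}
\begin{proof}
Put $B=B_p(F)$. The generating cycles on the other components belong to $G_E$. So
tangled points remain tangled, and every plain component other than $B$ either
remains a plain component or becomes tangled.

Let $O\ne B$ be a rigid cycle of $\tau\in G_F$. It avoids $B$ by
Lemma~\ref{lm:rigid}. As $\tau$ acts affinely on $B$, we may multiply it by a
translation of $B$ to make it fix $x$. Its cycle type on $B$ stays the same or
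becomes trivial. Hence $O$ is also rigid for $G_E$. If a plain component $C$ of $E$
meets $O$, then $C=O$, and a power of $\tau$ is a cycle with support $C$. By the
first paragraph, $C$ is then already a plain component of $F$.

Thus $\Fr(E)$ and the new plain components are disjoint subsets of $B\cup\Fr(F)$.
If $B_p(E)$ is nonempty, it is new. Finally, $B_q$ can change only if a plain
component of size $q$ appears or becomes tangled.\qed
\end{proof}

\begin{lemma}\label{lm:pieces}
The tangled points of $F$ can be split into pieces of size at most $2P$, all but at
most one of size at least $P$, so that any piece contained in $E\subseteq F$ is
tangled in $E$.
\end{lemma}
\begin{proof}
Cut the components of size at least $P$ into pieces. Each piece carries its
alternating group. Group the smaller tangled components greedily.\qed
\end{proof}

Call $F$ \emph{admissible} if it is central and $u(F)\le n^{0.02}$. By
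Lemma~\ref{lm:landau}, only $O(\gamma P^2)=n^{0.99+o(1)}$ of its points lie outside
blocks. The next two lemmas limit the unrepaired and the repaired steps in turn.

\begin{lemma}\label{lm:swap}
Consider a collection of unrepaired steps between admissible sets, in each of which
the primes $q$ with changed $B_q$ sum to at most $n^{0.53}$. Each step can be
charged to one of its ends so that every set is charged at most $n^{0.95}$ times as
the larger end, and at most $n^{0.97}$ times as the smaller end.
\end{lemma}
\begin{proof}
Form a bipartite graph in which a step of colour $p$ from $F$ to $E$ joins $F$ to
$(E,p)$. A set $E$ occurs in at most $u(E)\le n^{0.02}$ such pairs. It suffices to
show that no nonempty subgraph has minimum degree above $n^{0.95}$, since we can
then delete vertices of low degree one at a time.

Suppose there is such a subgraph. Run its stationary random walk for $2s$ edges,
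where $s=\lfloor n^{0.2}\rfloor$, starting on the side of the larger sets. We get
sets $F_0,\dots,F_s$, where $F_i$ arises from $F_{i-1}$ by deleting
$x_i\in B_{p_i}(F_{i-1})$ and adding $y_i\in B_{p_i}(F_i)$. Given the past, $x_i$ is
uniform on at least $n^{0.95}$ points. So the probability that $B_{p_i}$ changed
earlier in the walk is at most $2sn^{-0.42}$. By reversibility, the same bound holds
for a later change. Hence, with probability $1-o(1)$, the $p_i$ are distinct and
$x_i\in B_{p_i}(F_0)$, $y_i\in B_{p_i}(F_s)$ for all $i$.

Given $F_0$, such a walk is determined by the sequence $(x_i)$ and the
\emph{unordered} set $\{y_i\}$: these give $F_s$ and the $p_i$, and then the order
of the $y_i$. There are at most $n^{2s}/s!$ choices, each of probability at most
$n^{-1.9s}$. But $n^{0.1s}/s!=o(1)$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lm:entropy}
There is an absolute constant $c$ with the following property. Let
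$1\le v\le\ln^2n$ and $\delta=(2v)^{-c}$. Call a step \emph{quiet} if it is repaired
and changes no $B_q$ with $q\ge\delta P$ other than that of its colour. If $\cA$ is
a family of admissible sets with $\varphi\le vr$, then at most
$(\frac12-\delta)n|\cA|$ quiet steps have both ends in $\cA$.
\end{lemma}
\begin{proof}
Suppose not. In this proof only the colours $p\in\cP$ with $p\ge\delta P$, and their
blocks, are considered. There are $b\asymp r$ of these colours, and their blocks
miss at most $\delta n$ points of each $F\in\cA$. Put
\[
j=\lceil4v\rceil,\qquad\lambda=10^4j^2,\qquad\eta=\sqrt\delta,\qquad
T=\lambda n/P\sim\lambda r.
\]
Call a quantity \emph{negligible} if its expectation is $O(\lambda^2\sqrt\eta\,r)$.
For large $c$, even $j+1$ times this bound is an arbitrarily small multiple of $r$.

\emph{Making the blocks almost independent.}
Choose $F\in\cA$ uniformly. Independently, choose $R\subseteq\Omega_n$ by including
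each point with probability $\lambda/P$, and choose independent uniform colours
$q_1,q_2,\dots$ Put
\[
Z_i=(R,F\setminus R,q_1,B_{q_1},\dots,q_i,B_{q_i}),\qquad h_i=H(F\mid Z_i),
\]
where $B_p=B_p(F)$ and $H$ is entropy in bits. Given $Z_i$, the set $F$ is uniform
on a subfamily of $\cA$, its \emph{cell}. We have $h_0\le T$ and
\[
h_i\ge\sum_xH(1_{x\in F}\mid F\setminus\{x\},Z_i)\ge(1-2\delta)(1-i/b)T.
\]
Indeed, the term for $x$ is the probability that $F\triangle\{x\}$ is in the cell of
$F$. On average $F$ is an end of at least $(1-2\delta)n$ quiet steps inside $\cA$,
and such a step stays in the cell if $x\in R$ and its colour is not among
$q_1,\dots,q_i$.

The differences $h_i-h_{i+1}=b^{-1}\sum_pH(B_p\mid Z_i)$ are nonincreasing. Take
$i_0=\lceil\eta b\rceil$ and $Z=Z_{i_0}$. Then
\begin{equation}\label{eq:pin}
H(F\mid Z)\ge(1-O(\eta))T,\qquad
\sum_pH(B_p\mid Z)\le\frac b{i_0}(h_0-h_{i_0})\le(1+2\eta)T.
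\end{equation}
Given $R$, the set of points of $F\cap R$ outside blocks has entropy
$O(T\delta\log(1/\delta))=O(\eta T)$, by subadditivity and concavity. This set, $Z$
and the traces $B_p\cap R$ determine $F$. So the traces have joint entropy at least
$(1-O(\eta))T$ given $Z$. Comparing with~\eqref{eq:pin}, we obtain
\begin{equation}\label{eq:indep}
\sum_pI\bigl(B_p;(B_q)_{q<p}\mid Z\bigr)=O(\eta T),\qquad
\sum_pH(B_p\mid B_p\cap R,Z)=O(\eta T).
\end{equation}
Marton's inequality~\cite{Mar} says that a random subset of a fixed set $R$ with
entropy $|R|-D$ can be coupled with a uniform subset so that their symmetric
difference has mean size at most $\sqrt{|R|D}$. By~\eqref{eq:pin} and
Cauchy--Schwarz, we can thus couple $F\cap R$, conditionally on $Z$, with a uniform
subset $U$ of $R$ at negligible distance.

\emph{Assigning the points of $R$ to colours.}
Let $F'$ be an independent uniform member of the cell. Let $\alpha_p$ be the
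probability that $B_p(F')$ meets some $B_q(F)$ with $q<p$. This never happens for
$B_p(F)$, so by data processing the $p$th mutual information in~\eqref{eq:indep} is
at least $-\log_2(1-\alpha_p)\ge\alpha_p$. Also $\E|B_p(F')\cap R|^2\le2\lambda^2$.
By symmetry and Cauchy--Schwarz, the expected number of points of $R$ lying in
blocks of different colours in $F$ and $F'$ is at most
$2\sum_p\sqrt{2\lambda^2\alpha_p}$. So this number is negligible.

Given $Z$, put each $y\in R$ into the class $R_p$ of a colour whose block is most
likely to contain it. Let $\pi_y$ be the conditional probability that $y$ is in
some block, and $\pi'_y$ the conditional probability that it is in a block other
than that of its class. It receives different colours in $F$ and $F'$ with
probability at least $\pi_y^2-\pi_y(\pi_y-\pi'_y)=\pi_y\pi'_y$. So
$\sum\pi_y\pi'_y$ is negligible. The coupling with $U$ and the bound on points
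outside blocks show that $\sum|\pi_y-\frac12|$ is negligible. Hence $\sum\pi'_y$ is
negligible, and $B_p\cap R=F\cap R_p$ for all but a negligible number of colours.

Let $\psi_p(V)$ be a most likely value of $B_p$ given $Z$ and $B_p\cap R=V$. The
error probability of this guess is at most $H(B_p\mid B_p\cap R,Z)$. Call $p$
\emph{regular} for a member $F$ of the cell if
\begin{itemize}
\item $p\notin\{q_1,\dots,q_{i_0}\}$;
\item $B_p(F)\cap R=F\cap R_p$ and $B_p(F)=\psi_p(F\cap R_p)$;
\item deleting any point of $F\cap R_p$ is a quiet step inside $\cA$.
\end{itemize}
These steps have colour $p$ and stay in the cell. On average, at most $2\delta T$
points of $F\cap R$ fail to give a quiet step inside $\cA$. Together
with~\eqref{eq:indep}, this shows that the number of irregular colours is
negligible.

\emph{Counting free points.}
Partition the subsets of each $R_p$ into symmetric chains~\cite{BTK}. There are
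$\binom{|R_p|}{\lfloor|R_p|/2\rfloor}$ chains, and consecutive sets in a chain differ
by one point. Let $s_p$ be the bijection that moves each set one place down its
chain, and the bottom set to the top. Let $F^{p,i}$ be $F$ with $F\cap R_p$ replaced
by $s_p^i(F\cap R_p)$. Call $p$ \emph{deep} if $F\cap R_p$ has at least $j$ sets
below it in its chain.

There are $(\frac12+o(1))r$ blocks of size at least $P/2$. By Chebyshev's
inequality, each meets $R$ in at least $\lambda/4$ points with probability at least
$0.9$. If its colour is regular, then $|R_p|\ge\lambda/4$. For a class of this size,
$U\cap R_p$ is among the lowest $j$ sets of its chain with probability at most
$j/\sqrt{|R_p|}\le0.02$. So the expected number of deep colours is at least $0.4r$.

Suppose $p$ is deep and regular for $F^{p,0},\dots,F^{p,i-1}$, where $i\le j$. Then
$F^{p,i}$ is in the cell. The map $F\mapsto F^{p,i}$ is injective, and $F$ is uniform
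on the cell. Hence the probability that $p$ is deep and regularity first fails at
$i$ is at most the probability that $p$ is irregular for $F$. Discard the deep
colours for which it fails at some $i\le j$. Put $V_p=s_p^j(F\cap R_p)$ for all $p$.
For a remaining deep colour, $\psi_p(V_p)=B_p(F^{p,j})$ has $p$ points. By
Lemma~\ref{lm:step} it lies in $B_p(F)\cup\Fr(F)$, and it avoids $j$ points of
$B_p(F)$. So it contains at least $j$ free points of $F$.

Given $Z$, the set $V=\bigcup_pV_p$ is a bijective function of $F\cap R$ and has the
same entropy. Using Marton's inequality twice, couple it at negligible distance
with $F''\cap R$, where $F''$ is uniform on the cell. For all but a negligible
number of colours, $V_p=F''\cap R_p$ and $p$ is regular for $F''$. For these colours
the sets $\psi_p(V_p)=B_p(F'')$ are pairwise disjoint. Discard the others. On average
at least $r/3$ deep colours remain. Thus $\E\varphi(F)\ge jr/3>vr$, a
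contradiction.\qed
\end{proof}

For a family $\cA$, put $L(\cA)=\sum_{F\in\cA}\binom n{|F|}^{-1}$. As in Lubell's
proof of Sperner's theorem~\cite{Lub}, this is the expected number of members of
$\cA$ on the \emph{random chain} obtained by deleting the points of $\Omega_n$ in
uniformly random order.

\begin{lemma}\label{lm:lubell}
Let $J$ be an interval of central sizes, of length at most $\sqrt n$, and let
$1\le w\le\ln n$. The family $\cF$ of sets with $|F|\in J$ and
$d(G_F)\ge\e^{-w}\hat g(|F|)$ satisfies $L(\cF)\le(2w)^{O(1)}$.
\end{lemma}
\begin{proof}
Assume $L(\cF)\ge1$, and observe the chain only at sizes in $J$. By
Lemmas~\ref{lm:group} and~\ref{lm:struct}, members of $\cF$ have $\varphi\le22wr$,
$t\le6wP$ and $u=O(w/\gamma)$. Put $\kappa=\exp(\ln^{2/3}n)$. For $0\le i\le101$, let
$\cA_i$ consist of the sets with size in $J$ and $t\le\kappa P$ that can be reached
from $\cF$ by coloured steps, at most $i$ of them unrepaired. Summing the bounds of
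Lemma~\ref{lm:step} along such a path gives $\varphi\le r\ln^2n$ and
$u=O(\kappa/\gamma)$. So these sets are admissible. In a coloured step between two
of them, the primes with changed $B_q$ sum to $O(\kappa P)\le n^{0.53}$.

A \emph{run} in $\cA\subseteq\cA_{101}$ is a maximal segment of the chain that lies
in $\cA$ and has only repaired steps. Let $\rho(\cA)$ be the expected number of runs.
If $\varphi\le vr$ and $t\le v'P$ on $\cA$, with $1\le v\le\ln^2n$ and
$\delta=(2v)^{-c}$, then
\begin{equation}\label{eq:runs}
\delta L(\cA)\le\bigl(1+(v+v')/\delta\bigr)\rho(\cA).
\end{equation}
To prove this, note that the chain takes a given step with probability
$(2+O(P/n))\,n^{-1}\binom n{|F|}^{-1}$, where $F$ is either end. Apply
Lemma~\ref{lm:entropy} to $\{F\in\cA:\binom n{|F|}^{-1}>\xi\}$ and integrate over
$\xi>0$. The expected number of quiet steps inside $\cA$ is then at most
$(1-\delta)L(\cA)$. On the other hand, $\Phi$ is nondecreasing along a run, and it
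grows by at least $\delta P$ at each step that is not quiet. So at most
$1+(v+v')/\delta$ members of a run are not followed by a quiet step inside $\cA$.
This gives~\eqref{eq:runs}.

We first derive a crude bound. Since $1\le L(\cA_0)$ and $L(\cA_{101})\le n$, some
$i\le100$ has $L(\cA_{i+1})\le n^{0.01}L(\cA_i)$. An \emph{accident} is a colourless
step from $\cA_i$, or an unrepaired step from $\cA_i$ to $\cA_{i+1}$. By
admissibility and Lemma~\ref{lm:swap}, the expected number of accidents is at most
\[
n^{-0.01+o(1)}L(\cA_i)+O\bigl(n^{-0.05}L(\cA_i)+n^{-0.03}L(\cA_{i+1})\bigr)
\le n^{-0.01+o(1)}L(\cA_i).
\]
A run in $\cA_i$ ends at an accident, at the end of $J$, or when $t$ rises above
$\kappa P$. By Lemma~\ref{lm:pieces}, $t$ can cross this threshold downwards only
when a tangled point is deleted from a set with $t\le(\kappa+2)P$. The expected
number of such crossings is $O(\kappa P/\sqrt n)=n^{o(1)}$, and there is at most one
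more crossing upwards. Now~\eqref{eq:runs} gives
$L(\cA_i)\le n^{o(1)}+n^{-0.01+o(1)}L(\cA_i)$. Hence $L(\cA_i)\le n^{o(1)}$, and the
expected number of accidents is $o(1)$.

Next suppose that the chain is at a set with $t>\kappa P$. This set has at least
$\kappa/2-1$ pieces of size at least $P$. Each survives the remaining at most
$\sqrt n$ deletions with probability at least
$\exp(-O(P/\sqrt n))=\exp(-O(\sqrt{\ln n}))$. These events are pairwise negatively
correlated. By Chebyshev's inequality, more than $6w$ pieces survive with
probability $1-o(1)$. By the Markov property, the expected number of passages from
$t>\kappa P$ to $t\le6wP$ is therefore $o(1)$.

Finally, let $\cA=\{F\in\cA_0:t(F)\le6wP\}$, so that $\cF\subseteq\cA$. Repaired steps
do not decrease $t$. Hence between two runs in $\cA$ there is an accident or a
passage of the kind just counted. So $\rho(\cA)\le1+o(1)$, and~\eqref{eq:runs} with
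$v=22w$, $v'=6w$ completes the proof.\qed
\end{proof}

\begin{lemma}\label{lm:sum}
Fix $0<a\le1/2$. For $an\le k\le n$, every hereditary system satisfies
$\sum_{|F|\le k}d(G_F)=O(M(n,k))$.
\end{lemma}
\begin{proof}
Theorem~\ref{th:sym} gives $d(G_F)=O(g(|F|))$. For $J$ as in Lemma~\ref{lm:lubell},
sort the sets by the value of $d(G_F)/\hat g(|F|)$. This gives
\begin{equation}\label{eq:window}
\sum_{|F|\in J}\frac{d(G_F)}{g(|F|)\binom n{|F|}}
=O\Bigl(n^{-1/2}+\sum_{w=1}^\infty\e^{-w}(2w)^{O(1)}\Bigr)=O(1).
\end{equation}
The same bound holds for intervals $J\subseteq[an/2,n/2]$ of length at most
$\sqrt{an}$. Indeed, apply it to the system induced on a random subset of $\Omega_n$
of size $n'=2\max J$, and average. A set $F$ lies in this subset with probability
$\binom{n'}{|F|}/\binom n{|F|}$.

Take $k'$ from Lemma~\ref{lm:peak}. Split the sizes $j\le k$ with $|j-k'|\le2P$ into
consecutive intervals of $\lfloor\sqrt{an}\rfloor$ integers, with an extra cut at
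$n/2$. By~\eqref{eq:window} and the Gaussian factor in Lemma~\ref{lm:peak}, they
contribute $O(M(n,k))$ in total. The other sizes contribute
$O(n\e^{-4P^2/n}M(n,k))=o(M(n,k))$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:tran}]
Given $\cB\subseteq\Tran_n$, let $G_F$ consist of the permutations of $F$ induced by
words over $\cB$. This system is hereditary. Consider the digraph on subsets of
$\Omega_n$ with arcs $F\to Fb$ for $b\in\cB$. Inside a strong component, all arcs
act bijectively and all the groups are isomorphic.

We shorten walks essentially as in~\cite{Pan}. Let $F$ lie in a strong component with
$N$ vertices. For each of its vertices $D$, choose words $\alpha_D$ from $F$ to $D$
and $\beta_D$ from $D$ to $F$, of length less than $N$, with $\alpha_F$ empty. The
group $G_F$ is generated by the permutations
\[
\alpha_Db\,\alpha_{Db}^{-1}=(\alpha_Db\beta_{Db})(\alpha_{Db}\beta_{Db})^{-1}
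\]
for arcs inside the component, and hence by words of length less than $2N$. A word
leading from $F$ to $D$ acts on $F$ as $\pi\alpha_D$ with $\pi\in G_F$. So it can be
replaced by a word of length less than $2N(d(G_F)+1)$ with the same action on $F$.

Given a word for $f$, follow the images of $\Omega_n$ and shorten the segment in
each strong component. No component is entered twice, so
\[
\ell_\cB(f)\le2\sum_{F\subseteq\Omega_n}(d(G_F)+1)=O(M(n,n))
\]
by Lemma~\ref{lm:sum}. Conversely, the lower bound construction of~\cite{Pan} gives
$\ell(\Tran_n)\ge\binom{n-1}j(g(j)-1)$ for $j<n$. Take $j=k'$ from
Lemma~\ref{lm:peak} with $k=n$. That lemma also evaluates $M(n,n)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:pds}]
Use the same digraph for the transition maps of the automaton, and follow the images
of $S$ under a PDS. Consider the segment inside a strong component with $N$ vertices,
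starting at $F$. We rebuild it, treating in turn the pairs of states of $F$ that it
distinguishes. Any word read inside the component can be extended to act as the
identity on $F$. So, if the next pair is not yet distinguished, some continuation
inside the component distinguishes it. A shortest one has length at most $Nn^2$,
since the current set and the two current states need not repeat. After treating all
pairs, append fewer than $2N(d(G_F)+1)$ letters to obtain the original action on $F$.
Doing this in every component gives a PDS of length at most
\[
\sum_{|F|\le k}\bigl(2d(G_F)+2+n^4\bigr)=O(M(n,k)),
\]
by Lemma~\ref{lm:sum} and the superpolynomial growth of $g$.

For the lower bound we add outputs and two letters to the construction
of~\cite{Pan}. Put $j=k'-3$, with $k'$ from Lemma~\ref{lm:peak}. The states are a
sink $o$, a state $z$, and a set $U$ of size $n-2$ with $j$-element subsets
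$D_1,\dots,D_N$. Let $S$ consist of $o$ and $k-1$ states of $U$, including $D_1$ and
two further states $y,y'$. Choose a permutation $\pi$ of $D_1$ of order $g(j)$.
Identify each of its cycles of length $q\ge5$ with $\mathbb Z/q$, so that $\pi$ adds
$1$, and mark the states $0$ and $1$ in it. The letters are as follows.
\begin{itemize}
\item The letter $a_i$ maps $D_i$ bijectively to $D_{i+1}$, where $D_{N+1}=D_1$, in
such a way that $a_1\cdots a_N$ induces $\pi$. It fixes $z$, sends all other states
to $o$, and has constant output.
\item The letter $b$ fixes $D_1$ pointwise, sends $y$ to $z$, and sends all other
states to $o$. Its output is $1$ on $y'$ and on the marked states, and $0$ on
$o,y,z$ and the rest of $D_1$. Every other state has its own output symbol.
\item The letter $c$ sends all states to $o$. Two different states have equal outputs
exactly when both lie outside $D_1\cup\{z\}$, or when they form a pair $\{-2,-1\}$ or
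$\{0,1\}$ in one of the cycles $\mathbb Z/q$.
\end{itemize}
A PDS cannot merge two states before distinguishing them, so it starts with $b$. Two
classes of undistinguished initial states remain, those with outputs $0$ and $1$. The
sink now holds a member of each, and $z$ holds a member of class $0$. Therefore $b$
cannot be used again, $a_i$ can be used only when the occupied part of $U$ is $D_i$,
and $c$ only when it is $D_1$. The letter $c$ is needed to distinguish $o$ from $y$.
So a shortest PDS has the form $b(a_1\cdots a_N)^sc$.

Such a word is a PDS exactly when, in each cycle $\mathbb Z/q$, the set $\{s,s+1\}$
meets both $\{-2,-1\}$ and $\{0,1\}$. This means $s\equiv-1\pmod q$. The least common
multiple of these lengths $q$ is at least $g(j)/12$. Hence a PDS exists, and
\[
\ell(n,k)\ge\binom{n-2}{k'-3}\Bigl(\frac{g(k'-3)}{12}-1\Bigr)\asymp M(n,k).
\]
Here $g(k'-3)\asymp g(k')$ by Lemma~\ref{lm:landau}, with $2k'$ in place of $n$.\qed
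\end{proof}

\section{Remarks and Related Work}

Theorem~\ref{th:tran} shows that Panteleev's construction is optimal up to a constant
factor, once the size of its subsets is raised from $n/2$ to about
$n/2+\frac14\sqrt{\frac n2\ln n}$. This change gains a factor of order
$(n\ln n)^{1/16}$. We have not determined the leading constant. In particular, it
remains open whether $\ell(\Tran_n)\sim\max_j\binom{n-1}jg(j)$. The condition $k<n$ in
Theorem~\ref{th:pds} is necessary, by Rystsov's estimate for $\ell(n,n)$. The lower
bounds in both theorems use exponentially many letters; bounded alphabets are studied
in~\cite{Ryz}.

Our upper bounds depend on the classification of finite simple groups
through~\cite{EMST,HS,Jon}. Lemma~\ref{lm:group} is in the spirit of the structure
theory of groups of large diameter due to Breuillard and Tointon~\cite{BT}, which it
does not use. Lemma~\ref{lm:entropy} borrows two familiar devices: the entropy proof
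of the edge-isoperimetric inequality for the cube, and conditioning on a few random
variables to reduce correlations, as in~\cite{RT}.

\begin{thebibliography}{99}

\bibitem{Bab} Babai, L.: On the diameter of Eulerian orientations of graphs. In:
Proc. SODA 2006, pp. 822--831 (2006)

\bibitem{BS} Babai, L., Seress, \'A.: On the diameter of permutation groups. European
J. Combin. 13, 231--243 (1992)

\bibitem{BT} Breuillard, E., Tointon, M.: Nilprogressions and groups with moderate
growth. Adv. Math. 289, 1008--1055 (2016)

\bibitem{BTK} de Bruijn, N.G., van Ebbenhorst Tengbergen, C., Kruyswijk, D.: On the
set of divisors of a number. Nieuw Arch. Wiskunde 23, 191--193 (1951)

\bibitem{DNZ} Del\'eglise, M., Nicolas, J.-L., Zimmermann, P.: Landau's function for
one million billions. J. Th\'eor. Nombres Bordeaux 20, 625--671 (2008)

\bibitem{EMST} Eberhard, S., Maini, E., Sabatini, L., Tracey, G.: Diameter bounds for
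arbitrary finite groups and applications. arXiv:2604.15303 (2026)

\bibitem{HR} Halberstam, H., Richert, H.-E.: Sieve Methods. Academic Press (1974)

\bibitem{HS} Helfgott, H.A., Seress, \'A.: On the diameter of permutation groups. Ann.
of Math. 179, 611--658 (2014)

\bibitem{Jon} Jones, G.A.: Primitive permutation groups containing a cycle. Bull.
Aust. Math. Soc. 89, 159--165 (2014)

\bibitem{Lub} Lubell, D.: A short proof of Sperner's lemma. J. Combin. Theory 1, 299
(1966)

\bibitem{Mar} Marton, K.: A simple proof of the blowing-up lemma. IEEE Trans. Inform.
Theory 32, 445--446 (1986)

\bibitem{Pan} Panteleev, P.: Preset distinguishing sequences and diameter of
transformation semigroups. In: Proc. LATA 2015. arXiv:1412.0034

\bibitem{RT} Raghavendra, P., Tan, N.: Approximating CSPs with global cardinality
constraints using SDP hierarchies. In: Proc. SODA 2012, pp. 373--387 (2012)

\bibitem{Ryz} Ryzhikov, A.: Careful synchronisation and the diameter of
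transformation semigroups with few generators. arXiv:2506.13962 (2025)

\end{thebibliography}

\end{document}
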